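# Sharp thresholds for lifting mapping classes to branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghaswala and McLeay proved that the Burau covers are the only regular covers of surfaces with boundary along which every mapping class lifts. They asked for an analogue for closed surfaces. For surfaces with boundary, we remove the regularity hypothesis and find the exact minimum index of the liftable subgroup over all non-Burau covers. In genus $g\ge1$ we prove the sharp inequality (degree)·(index) $\ge4^g$ for all covers. For closed surfaces of genus $g\ge2$, we list all regular covers of degree at most $2^{2g^2-2g+2}$ along which everything lifts. The leading term $2g^2$ of this threshold is optimal. We also prove a corresponding structure theorem for the sphere.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $m\ge0$ boundary components. Let $p:\widetilde\Sigma\to\Sigma$ be a connected cover of degree $1<d<\infty$, **not necessarily regular**, branched exactly over a set $B$ of $n\ge0$ interior points. Let $\mathrm{LMod}(\Sigma,B)\le\mathrm{Mod}(\Sigma,B)$ consist of the classes that have a lift fixing $\partial\widetilde\Sigma$ pointwise. Put
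$$i(p)=[\mathrm{Mod}(\Sigma,B):\mathrm{LMod}(\Sigma,B)].$$
Write $\pi=\pi_1(\Sigma\setminus B)$, and let $\pi\to G$ be the surjection onto the monodromy group. If $p$ is regular, then $G$ is the deck group and $|G|=d$. A *Burau cover* is a cyclic cover of a disc with the same monodromy at every branch point.

### Previous results

Ghaswala and McLeay [GM, Theorem 1.1] proved that, for regular $p$ and $m\ge1$, the index $i(p)$ is finite, and equals $1$ exactly for Burau covers. They left the closed case open.

For the sphere, covers with $i(p)=1$ have been classified when $G$ is cyclic [GW], abelian of rank two [AMO], or abelian [C].

In higher genus there are many more examples. Funar and Lochak [FL] found infinitely many with simple deck group; see [CLT] for the once-punctured torus. Pikaart [P], following Livingston [L], determined the smallest characteristic quotient of a surface group that kills no essential simple loop. Aramayona, Leininger and Souto [ALS] used irregular covers with $i(p)=1$ to construct injections of mapping class groups, and asked how small the degree can be.

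For $g\ge3$ and $n=0$, Berrick, Gebhardt and Paris [BGP] proved that every proper subgroup of the mapping class group has index at least $2^{g-1}(2^g-1)$. This bounds $i(p)$ once it is known that $i(p)\ne1$.

### New results

**Theorem A.** *Suppose $m\ge1$. If $p$ is a Burau cover, then $i(p)=1$. Otherwise*
$$i(p)\ \ge\ \begin{cases} n&\text{if $\Sigma$ is a disc},\\ 2^{m-1}(4^g-1)&\text{if $g\ge1$ and $n=0$},\\ 2^{m-1}4^g&\text{in all other cases.}\end{cases}$$
*The bound is attained for every $(g,m,n)$ that admits a non-Burau cover.*

These bounds are all at least $2$, so Theorem A contains the classification in [GM].

**Theorem B.** *If $g\ge1$, then $d\cdot i(p)\ge4^g$. Equality holds if and only if $\Sigma$ is closed and $p$ is its unbranched mod $2$ homology cover.*

The essential case is an irregular cover of a closed surface with $i(p)=1$. In particular, an injection of mapping class groups obtained by lifting, as in [ALS], requires degree at least $4^g$.

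For closed $\Sigma$, write
$$\pi=\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_n\ \Big|\ \prod[a_i,b_i]\prod c_j\Big\rangle .$$
Let $k\ge1$, and let $A$ be a finite abelian group with generators $z,c_1,\dots,c_n$, where each $c_j\neq1$. Call $(k,A)$ *admissible* if

* $z^gc_1\cdots c_n=1$, $\ A^k=1$ and $z^{\binom k2}=1$;
* every permutation of the $c_j$ is induced by an automorphism of $A$ fixing $z$.

Define $\mathrm{Heis}(k,A)$ by adjoining generators $a_i,b_i$ to $A$, with the following relations: $A$ is central, $a_i^k=b_i^k=1$, $[a_i,b_i]=z$, and generators with different indices commute. This is a quotient of $\pi$ of order $k^{2g}|A|$. For $n=0$, the group $A$ is any cyclic group of order dividing $\gcd\big(g,k,\binom k2\big)$.

**Theorem C.** *Let $\Sigma$ be closed of genus $g\ge2$, with any number of branch points. If $i(p)=1$, then either $\pi\to G$ is the quotient $\mathrm{Heis}(k,A)$ for an admissible pair, or*
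$$|G|>2^{2g^2-2g+2}.$$
*Conversely, every mapping class lifts to the regular cover defined by an admissible pair.*

Let $\mathrm{Mod}^*$ be the mapping class group of $(\Sigma,B)$ relative to a base point. If $i(p)=1$, it acts on $G$ by automorphisms.

**Theorem D.** *Let $\Sigma$ be the sphere, $n\ge3$ and $i(p)=1$. Let $K\le G$ be the normal closure of the elements $c_i^{-1}c_j$.*

1. *Either $p$ is the cover $y^d=\prod_j(x-x_j)$ with $d\mid n$, or $|G|\ge2^{n-1}$. In the second case, equality holds exactly for the mod $2$ homology cover of $\Sigma\setminus B$.*
2. *If $n\ge5$ and $|K|<2^{\binom{n-2}2}$, then $[K,K]$ is central in $G$ and is fixed pointwise by $\mathrm{Mod}^*$.*

The group $G/K$ is always cyclic, and $K/[K,K]$ is a quotient of the reduced Burau module. So in (2), the Galois closure of $p$ is a tower of three covers: a cyclic cover, an abelian cover coming from the Burau module, and a central cover. In particular, a nonsolvable $G$ has order at least $2^{\binom{n-2}{2}}$.

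Section 7 shows that both quadratic thresholds have the correct leading term. Among regular covers with $i(p)=1$, the smallest one outside the list of Theorem C has degree $2^{2g^2+O(g)}$ for each fixed $n$. The smallest one failing the conclusion of Theorem D(2) has degree $2^{n^2/2+O(n)}$.

We do not classify covers above these thresholds, and for the closed torus we prove only Theorem B. For irregular covers, Theorems C and D concern the monodromy group rather than the degree.

## 2. Preliminaries

We use standard facts about mapping class groups from [FM, Chapters 1, 4, 5, 6 and 9].

A *block* is either a one-holed torus (a *handle*) with generators $a_i,b_i$, or a once-punctured disc with generator $c_j$. In a boundary connected sum of blocks, we put the base point on the boundary. Mapping classes of a consecutive collection of blocks then fix the generators of all other blocks.

Let $R_h$ be the sum of $h$ handles, and put $\pi_h=\pi_1(R_h)$ and $\Gamma_h=\mathrm{Mod}(R_h)$. If $\Sigma$ is closed, deleting an open disc from $\Sigma\setminus B$ leaves a sum of $g$ handles followed by $n$ punctured discs. The mapping class group of this sum surjects onto $\mathrm{Mod}^*$.

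**(F1)** The two standard Dehn twists of a handle act by
$$T:(a,b)\mapsto(a,ba),\qquad U:(a,b)\mapsto(ab^{-1},b),$$
and $TUT=UTU$. The generators of the braid group $\mathrm{Br}_n$ act by
$$\sigma_i:(c_i,c_{i+1})\mapsto(c_{i+1},c_{i+1}^{-1}c_ic_{i+1}).$$

**(F2)** *Reindexing.* Every order-preserving bijection $j\mapsto j'$ between sets of puncture indices is realized by a braid sending $c_j$ to $c_{j'}$. The same holds for handles, by interchanging adjacent handles.

**(F3)** Call a loop *nonseparating* if it is freely homotopic to a nonseparating simple closed curve. In positive genus, such loops generate the fundamental group. Up to conjugacy, they form one orbit of the pure mapping class group. If $x$ is a standard generator of a block after the first handle, then $a_1^{\pm1}x$ is nonseparating for a suitable sign. For a sum of blocks, the mapping class group orbit of the based loop $a_1$ already generates the fundamental group. These statements follow from the change of coordinates principle for curves and arcs.

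**(F4)** The $\Gamma_h$-orbit of $[a_1,b_1]$ normally generates $[\pi_h,\pi_h]$. Indeed, with an interior base point, $\pi_h$ has a generating set of simple loops any two of which cross once, at the base point. The commutator of two such loops bounds a one-holed torus.

**(F5)** The map $\Gamma_h\to\mathrm{Sp}_{2h}(\mathbb Z)$ is onto. Hence, if $\chi$ maps $\pi_h$ to a finite abelian group and a prime $r$ divides $|\mathrm{im}\,\chi|$, the orbit of $\chi$ has at least $r^{2h}-1$ elements. A character of order greater than $2$ has more than $4^h-1$ images, since its orbit also contains its inverse.

**(F6)** For $h\ge2$, the quotient of $\Gamma_h$ by the relation $T=U$ is $H_1(\Gamma_h)$, whose order divides $10$.

If $\Sigma$ is closed, a mapping class lifts exactly when it preserves the isomorphism class of the fibre as a $\pi$-set. Thus $i(p)=1$ implies that $\ker(\pi\to G)$ is $\mathrm{Mod}^*$-invariant. For regular covers the converse holds.

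## 3. Surfaces with boundary: proof of Theorem A

As in [GM], we use paths between boundary points. For such a path $\gamma$, let $\rho(\gamma)$ be the bijection of fibres given by path lifting. A class $f$ has a boundary-fixing lift exactly when $f^*p$ is isomorphic to $p$ by an isomorphism that is the identity over $\partial\Sigma$. This is equivalent to $\rho\circ f=\rho$.

So $i(p)$ is the size $\nu(\rho)$ of the orbit $\Omega$ of $\rho$. This orbit can be computed using one base point on each boundary component. To permit induction, we also allow disconnected covers with nontrivial monodromy.

**The disc.** If the tuple $(\rho(c_1),\dots,\rho(c_n))$ is constant, then it is fixed by $\mathrm{Br}_n$ and $p$ is a Burau cover. Otherwise some value $v$ occurs exactly $s$ times, with $0<s<n$. A braid moves $v$ past a neighbour $w\neq v$, replacing $w$ by $v^{\pm1}wv^{\mp1}\ne v$. So the entries equal to $v$ can be placed in any $s$ positions. Hence $\nu(\rho)\ge\binom ns\ge n$.

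**One boundary component.** We claim that if the surface is a boundary connected sum $R_h\natural P$ and $\rho(\partial P)\ne1$, then
$$\nu(\rho)\ge4^h\,\nu(\rho|_P).\tag{1}$$

Let $\Omega'\subset\Omega$ consist of the elements whose restriction to $\pi_1(P)$ is conjugate to that of $\rho$. Let $S$ be the set of pairs $(\rho'(a_1),\rho'(b_1))$ with $\rho'\in\Omega'$.

Represent $a_1,b_1$ by disjoint arcs, and push $P$ into the interior. Slide $P$ around a simple loop that crosses $b_1$ once and misses $a_1$. This fixes $a_1$, conjugates $\pi_1(P)$, and multiplies $b_1$ by a conjugate of $(\partial P)^{\pm1}$. So every element of $S$ can be changed within $S$ in its second coordinate alone. The same holds for the first coordinate, and therefore $|S|\ge4$.

The group $\mathrm{Mod}(R_{h-1}\natural P)$ of the remaining summands fixes $a_1$ and $b_1$. By induction, each pair in $S$ comes from at least $4^{h-1}\nu(\rho|_P)$ elements of $\Omega$. This proves (1).

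Now let $m=1$ and $g\ge1$.

* If $n\ge1$, restrict to $R_g\natural P$, where $P$ is a disc containing one branch point. Then (1) gives $\nu(\rho)\ge4^g$.
* If $n=0$ and the monodromy is abelian, (F5) gives $\nu(\rho)\ge4^g-1$.
* If $n=0$ and the monodromy is nonabelian, (F4) lets us assume $\rho([a_g,b_g])\ne1$. Let $P$ be the last handle. Each of $T$ and $U$ changes exactly one coordinate of any noncommuting pair, so $\nu(\rho|_P)\ge4$. Then (1) gives $\nu(\rho)\ge4^g$.

**Several boundary components.** For an unbranched cover of an annulus, the core twist shows $\nu(\rho)\ge2$. In every other case with $m\ge2$, choose a simple closed curve $e$ with nontrivial monodromy of one of the following kinds: a small circle about a branch point, a nonseparating curve, or a boundary-parallel curve when $m\ge3$.

Choose an arc $\iota$, disjoint from $e$, joining two different boundary components. Let $e_1$ be parallel to one of these components. Let $e_2$ be a band sum of $e$ and $e_1$ along a band missing $\iota$. The curves $e,e_1,e_2$ bound a pair of pants without branch points, so one of $e_1,e_2$ has nontrivial monodromy. That curve crosses $\iota$ once and misses $e$. Its twist therefore changes $\rho(\iota)$ and keeps the monodromy of $e$ nontrivial.

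Cutting along $\iota$ gives a surface $\Sigma'$ of type $(g,m-1,n)$ whose mapping classes fix $\iota$. We have found two elements of $\Omega$ that differ on $\iota$ and are both nontrivial on $\Sigma'$. So the lower bound for $\Sigma'$ doubles. Induction on $m$ gives the stated inequalities; for $g=0$ and $n\ge1$, start from the trivial bound $1$ for the disc.

**Sharpness.** For the disc with $n\ge2$, use the $\mathbb Z/3$-cover with monodromy $(1,\dots,1,2)$. Otherwise use a connected double cover. Its monodromy about boundary components and branch points is constant on $\Omega$. So an element of $\Omega$ is determined by its values on $2g$ loops and $m-1$ arcs, and $|\Omega|\le2^{m-1}4^g$.

If $g\ge1$ and $n=0$, choose the double cover with trivial boundary monodromy. Its values on the $2g$ loops are then never all trivial, so $|\Omega|\le2^{m-1}(4^g-1)$. ∎

## 4. Invariant permutation representations

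Call a finite $\pi_h$-set $X$ *invariant* if, for each $f\in\Gamma_h$, there is a permutation $\hat f$ of $X$ with $\hat f(\gamma x)=f(\gamma)\hat f(x)$ for all $\gamma$ and $x$. We do not assume transitivity. An example is $V_h=H_1(R_h;\mathbb F_2)$ with the translation action.

**Proposition 1.** *Let $h\ge1$, and let $X$ be a nonempty invariant $\pi_h$-set without global fixed points. If $|X|\le4^h$, then $X\cong V_h$.*

Consequently, every nontrivial invariant action moves at least $4^h$ points.

The proof sorts points by the cycle lengths of a Dehn twist, a device used in [BGP]. The use of Sylow subgroups to remove deck transformations comes from [ALS]. We write $\mathrm{supp}$ for the set of points moved by a permutation.

*Proof.* **Step 1: abelian actions, and $h=1$.** Suppose the action is abelian. Then $\mathbb C[X]$ contains the trivial character and the entire orbit of some nontrivial character. By (F5), it consists exactly of the characters of order at most $2$, each occurring once. Hence $X\cong V_h$.

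If $h=1$, then $a,b,ba,ba^2$ have the same cycle type in $S_4$, by (F1). So $a$ and $b$ are even. In the quotient $\mathbb Z/3$ of $A_4$, these four elements are all zero or all nonzero, and the latter is impossible. Thus the action is abelian.

Now let $h\ge2$, assume the proposition for $h-1$, and let $X$ be a counterexample of least size. Its action is nonabelian.

**Step 2: the mapping class group acts on $X$.** Any smaller nonempty invariant set without fixed points would also be a counterexample. Hence the orbits $\pi_h/H$ of $X$ are pairwise nonisomorphic, and $\Gamma_h$ permutes their isomorphism classes transitively.

Suppose the subgroups $H$ are normal. The groups $Q=\pi_h/H$ are then isomorphic and nonabelian. If $|Q|$ is a prime power, replace each $Q$ by its quotient by the centre. Otherwise, replace it by the coset space of a Sylow $r$-subgroup, for a fixed prime $r$ dividing $|Q|$. Either replacement gives a smaller invariant set without fixed points, which is impossible.

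So the $H$ are not normal. They must be self-normalizing, since otherwise we could replace each by its normalizer. Thus $X$ has no nontrivial automorphisms as a $\pi_h$-set. Each $\hat f$ is therefore unique, and $\pi_h\rtimes\Gamma_h$ acts on $X$.

Put
$$q=4^{h-1},\qquad \pi'=\pi_{h-1},\qquad M=\pi'\rtimes\Gamma_{h-1},\qquad a=a_h,\qquad b=b_h.$$
Let $t,u$ be the permutations induced by the twists $T,U$ of the last handle. They commute with $M$, so they preserve the set $Y$ of points moved by $\pi'$. By (F1),
$$b^{-1}t^sb=a^st^s\qquad(s\in\mathbb Z).\tag{2}$$

By (F4), $\pi'$ acts nonabelianly. Also $a^2\ne1$ on $X$. Otherwise invariance would give $a^2=b^2=(ba)^2=1$, so $[a,b]=1$, contrary to (F4).

Let $R^+\subset R_h$ be the boundary connected sum of $R_{h-1}$ and an annulus with core $a$. Put $M^+=\pi_1(R^+)\rtimes\mathrm{Mod}(R^+)$. Since $T$ is the twist about the boundary component of $R^+$ not containing the base point, $t$ commutes with $M^+$. By (F3), for a suitable sign,
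$$a_1^{\pm1}a\ \text{ is conjugate to }a_1\text{ in }M^+.\tag{3}$$

**Step 3: if $t^s=1$ on $Y$, then $a^s=1$ on $X$.** The permutation $t^s$ fixes $\mathrm{supp}(a_1)$ pointwise. By (3), it also fixes $\mathrm{supp}(a_1^{\pm1}a)$ pointwise. These two sets together contain $\mathrm{supp}(a)$. So $a^s$ and $t^s$ have disjoint supports, and (2) gives
$$|\mathrm{supp}(t^s)|=|\mathrm{supp}(a^s)|+|\mathrm{supp}(t^s)|.$$
Hence $a^s=1$.

**Step 4: an estimate for quotients.** Let $W\subset Y$ be nonempty and $M$-invariant. Let an abelian group $D$ act freely on $W$, commuting with $M$. There are two possibilities.

(i) *$\pi'$ acts nontrivially on $W/D$.* By induction, $|W/D|\ge q$, with equality only if $W/D\cong V_{h-1}$.

(ii) *$\pi'$ acts trivially on $W/D$.* Then it acts on each $D$-orbit through a nontrivial homomorphism $\chi:\pi'\to D$, so its action on $W$ is abelian. The group $\Gamma_{h-1}$ permutes these homomorphisms. By (F5),
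$$|W/D|\ge r^{2h-2}-1\ge q-1$$
for any prime $r$ dividing $|\mathrm{im}\,\chi|$.

Let $Y_\ell$ be the union of the $t$-cycles of length $\ell$ in $Y$, and let $L=\{\ell:Y_\ell\neq\emptyset\}$. For $\ell\in L$, apply the estimate with $W=Y_\ell$ and $D=\mathbb Z/\ell$. It gives $|Y_\ell|\ge\ell(q-1)$, and $|Y_\ell|\ge\ell q$ when $\ell$ is odd.

Since $|Y|\le4q$ and $q\ge4$, we have $L\subset\{1,2,3,4\}$. Step 3 excludes $L\subset\{1,2\}$. It remains to exclude the lengths $4$ and $3$.

**Step 5: $4\notin L$.** Suppose $4\in L$. If (ii) holds for $Y_4$, then $|Y\setminus Y_4|\le4\le q$. By induction, $Y\setminus Y_4$ is empty or isomorphic to $V_{h-1}$. Then $\pi'$ acts abelianly, a contradiction.

So (i) holds. This forces $X=Y_4$ and $X/\langle t\rangle\cong V_{h-1}$. The group $M^+$ acts on this quotient, and $a_1$ acts as a nonzero translation. By (3), $f(a_1)^{\pm1}a$ has no fixed point there, for any $f\in\Gamma_{h-1}$.

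The loops $f(a_1)$ represent all nonzero $v\in V_{h-1}$. Thus $ay+v\ne y$ for every $y\in V_{h-1}$ and every $v\ne0$. Hence $a$ acts trivially on $X/\langle t\rangle$.

It follows that $a$ acts on each $t$-cycle as a power of $t$. By (2), $at$ has only $4$-cycles, so all these powers are even. Then $a^2=1$, a contradiction.

**Step 6: $3\notin L$.** Suppose $3\in L$. Since $3q+2(q-1)>4q$, we have $L\subset\{1,3\}$. By Step 3, every nonseparating loop acts with order $3$. So equality is impossible in (i), and $r=3$ in (ii). Thus
$$|W|>q|D|\quad\text{for all $W,D$ as in Step 4}.\tag{4}$$
In particular, $Y=Y_3$, and $M$ is transitive on $Y/\langle t\rangle$.

First let $h=2$. Put $y_i=a_1^ib_1a_1^{-i}$. The relations $a_1^3=b_1^3=(b_1a_1)^3=(b_1a_1^2)^3=1$ give $y_0y_1y_2=y_0y_2y_1=1$. So the $y_i$ commute, and $\pi'$ acts through a $3$-group. Its action on $Y/\langle t\rangle$, which has at most $5$ points, is therefore abelian. If that action is nontrivial, it involves at least $8$ characters by (F5). If it is trivial, (ii) gives at least $8$ points. Both are impossible.

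Now let $h\ge3$, and let $C$ be the centralizer of $M$ in $\mathrm{Sym}(Y)$. The set $Y$ consists of one or three $M$-orbits. Recall that the automorphism group of a transitive set acts freely.

* If there are three orbits, each has at most $4q/3$ points. By (4) it has no nontrivial automorphism, so $C$ embeds in $S_3$.
* If there is one orbit, (4) shows that every abelian subgroup of $C$ has order at most $3$. So $|C|$ divides $6$.

In both cases, elements of order $3$ in $C$ commute. The restrictions of $t$ and $u$ to $Y$ lie in $C$, and they are conjugate by the braid relation. So they both have order $3$ and commute. The braid relation then gives $t=u$ on $Y$.

The mapping class group of handles $2,\dots,h$ commutes with $a_1$, so it acts on the nonempty set $\mathrm{supp}(a_1)\subset Y$. By (F6), $t^{10}=1$ on this set. This contradicts $Y=Y_3$. ∎

### Proof of Theorem B

Take one cover from each isomorphism class in the mapping class group orbit of $p$. Let $X$ be the disjoint union of their fibres, so that $|X|\le d\cdot i(p)$.

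As a $\pi_g$-set, $X$ is invariant. By (F3), some nonseparating loop has nontrivial monodromy under $p$, so $a_1$ acts nontrivially on $X$. Proposition 1 gives $d\cdot i(p)\ge4^g$.

Suppose equality holds. Then $X\cong V_g$ is transitive, so it is a single fibre and $i(p)=1$. By Theorem A, $\Sigma$ is closed. Every nonseparating loop acts without fixed points, as $a_1$ does. This applies to $f(a_1)^{\pm1}c_j$ for all $f\in\Gamma_g$. As in Step 5, it follows that each $c_j$ acts trivially. So $n=0$, and $p$ is the mod $2$ homology cover.

Conversely, that cover has $d=4^g$ and $i(p)=1$. ∎

## 5. Closed surfaces of higher genus: proof of Theorem C

**The examples.** Write $A$ additively for this paragraph. A model for $\mathrm{Heis}(k,A)$ is the set $(\mathbb Z/k)^g\times(\mathbb Z/k)^g\times A$ with multiplication
$$(x,y,s)(x',y',s')=\big(x+x',\ y+y',\ s+s'+(x\cdot y')z\big).$$
This confirms the order $k^{2g}|A|$. Since $\binom k2z=0$, the exponent divides $k$.

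Let $\langle\ ,\ \rangle$ be the intersection form on $H_1(\Sigma;\mathbb Z)$, and put $z=[a_1,b_1]$. Then $\mathrm{Heis}(k,A)$ is the quotient of $\pi$ by the relations
$$x^k=1,\qquad [x,y]=z^{\langle x,y\rangle}\qquad(x,y\in\pi),$$
together with the relations of $A$. The displayed relations define a $\mathrm{Mod}^*$-invariant quotient. In it, $z$ and the $c_j$ are central, $z$ is fixed by $\mathrm{Mod}^*$, and the $c_j$ are permuted. By admissibility, the relations of $A$ are invariant as well. So every mapping class lifts.

**The dichotomy.** Now suppose $i(p)=1$. Let $G_h$ be the image of $\pi_h$ in $G$. For $1\le h<g$, put $a=a_{h+1}$, $b=b_{h+1}$ and $G_h^+=\langle G_h,a\rangle$. The group $\Gamma_h$ preserves each term of the chain
$$G_h\le G_h^+\le G_{h+1}.$$
So the coset spaces $G_h^+/G_h$ and $G_{h+1}/G_h^+$ are invariant $\pi_h$-sets.

Suppose all these actions are nontrivial. Each has a fixed point, so by Proposition 1 each has more than $4^h$ points. Also $G_1\neq1$ by (F3), so Proposition 1 gives $|G_1|\ge4$. Therefore
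$$|G|>4\prod_{h=1}^{g-1}4^{2h}=2^{2g^2-2g+2}.$$

Otherwise one of the actions is trivial for some $h$. Let $\gamma\in G_h$, and let $T,U$ be the twists of handle $h+1$.

* If the action on $G_h^+/G_h$ is trivial, then $a\gamma a^{-1}$ lies in $G_h$ and is fixed by $U$. This says that $b$ commutes with $\gamma$. Applying $T$ shows that $a$ does too.
* If the action on $G_{h+1}/G_h^+$ is trivial, then $b\gamma b^{-1}$ lies in $G_h^+$ and is fixed by $T$. This says that $a$ commutes with $\gamma$. Applying $U$ shows that $b$ does too.

By (F2), the images of any two different handles commute. We show that this forces $G=\mathrm{Heis}(k,A)$.

**Commutators.** Apply (F3) to the sum of all blocks after the first handle, which has positive genus. Since $a_1,b_1$ commute with $a_2$, they commute with every later generator.

If $n\ge1$, apply (F3) next to the sum of all blocks except the last. Since $c_n$ commutes with $a_1$, it is central. By (F2), every $c_j$ is central.

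The element $z_1=[a_1,b_1]$ commutes with all later generators. By the surface relation, it is also a word in those generators, so it is central. Thus every $z_i=[a_i,b_i]$ is central. The commutator therefore defines an alternating bimultiplicative map on $H_1(\Sigma;\mathbb Z)$.

This map is trivial on the pair $(a_1,a_2)$, and so on its symplectic translate $(a_1+a_2,\ b_1-b_2)$. Hence $z_1=z_2$, and all the $z_i$ equal a single element $z$. It follows that $[x,y]=z^{\langle x,y\rangle}$, and that $\mathrm{Mod}^*$ fixes $z$.

**Powers.** Put $A=\langle z,c_1,\dots,c_n\rangle$. Then $z^gc_1\cdots c_n=1$. The group $\mathrm{Mod}^*$ induces all permutations of the $c_j$, and pure classes fix $A$ pointwise. The group $G/A$ is a finite $\mathrm{Sp}_{2g}(\mathbb Z)$-equivariant quotient of $\mathbb Z^{2g}$, so it is $(\mathbb Z/k)^{2g}$ for some $k$.

By (F3), all nonseparating loops have the same $k$th power $\varepsilon\in A$. We apply this to three loops.

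* The loop $a_1^{\pm1}a_2$ gives $\varepsilon^2=\varepsilon$, so $\varepsilon=1$.
* The loop $a_1^{\pm1}c_j$ gives $c_j^k=1$.
* The loop $b_1a_1$ gives $z^{\binom k2}=1$.

Finally, $z^k=[a_1^k,b_1]=1$. So $(k,A)$ is admissible, and $G$ is a quotient of $\mathrm{Heis}(k,A)$. Both groups have order $k^{2g}|A|$, so they are equal. ∎

## 6. The sphere: proof of Theorem D

Put $G_j=\langle c_1,\dots,c_j\rangle$ and $\delta_i=c_i^{-1}c_{i+1}$.

**Part (1).** Suppose $c_{j+1}\in G_j$ for some $0\le j\le n-2$. Then $\sigma_{j+1}$ fixes $c_{j+1}$, so $c_{j+1}=c_{j+2}$. By (F2), all the $c_i$ are equal, and $p$ is the stated cyclic cover.

Otherwise the chain $1<G_1<\dots<G_{n-1}$ is strict, and $|G|\ge2^{n-1}$. Equality forces $|G_1|=2$ and $|G_2|=4$. The $c_i$ are then commuting involutions, so $G=H_1(\Sigma\setminus B;\mathbb F_2)$. A transitive abelian permutation group is regular, so $p$ is the homology cover. Conversely, that cover has $i(p)=1$ and degree $2^{n-1}$.

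**Part (2).** Replace $G$ temporarily by the subgroup of $G\times\mathbb Z$ generated by the elements $(c_i,1)$, keeping the same notation. The braid group still acts on $G$. The kernel of the projection to $\mathbb Z$ is equivariantly isomorphic to the original $K$. In particular, $G'=[G,G]$ lies in $K$.

Put $K_j=K\cap G_j$. Then $[G_{j+1}:G_j]=[K_{j+1}:K_j]$ for $j\ge1$. Since
$$|K|<2^{\binom{n-2}2}=\prod_{j=2}^{n-2}2^{j-1},$$
there is a $j$ with $2\le j\le n-2$ and $[G_{j+1}:G_j]<2^{j-1}$.

**Step 1: $K_j$ is normal in $G$.** Let $H\le G_j$ be the stabilizer of the coset $c_{j+1}G_j$. It is $\mathrm{Br}_j$-invariant and has index less than $2^{j-1}$ in $G_j$.

For $S\subset\{1,\dots,j-1\}$, let $c_S$ be the product of the $c_s$ with $s\in S$, in increasing order. There are distinct sets $S,S'$ with $c_SH=c_{S'}H$. Exchanging them if necessary, choose $i\in S'\setminus S$.

Apply (F2) in two ways. Both increase every index greater than $i$ by one. The first keeps $i$, and the second sends it to $i+1$. The two images of $c_S$ agree. The two images of $c_{S'}$ are $wc_iv$ and $wc_{i+1}v$, where $v$ is an increasing product of generators with indices greater than $i+1$. Therefore
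$$v^{-1}\delta_iv\in H.$$

After another reindexing, we may assume $i=1$ and $v=c_3\cdots c_r$, with $2\le r\le j$. Moving the first two strands past the next $r-2$ gives a braid taking $(c_1,\dots,c_r)$ to
$$(c_3,\dots,c_r,\ v^{-1}c_1v,\ v^{-1}c_2v).$$
So $\delta_{r-1}\in H$, and hence $\delta_1,\dots,\delta_{j-1}\in H$.

The base point $x$ of $G_j/H$ thus has two properties: it is fixed by $\mathrm{Br}_j$, and $c_1x=\dots=c_jx$. The point $y=c_1x$ has the same two properties. Indeed, $\sigma_sy=\sigma_s(c_s)x=y$, and
$$y=\sigma_s(c_{s+1}x)=c_{s+1}^{-1}c_sc_{s+1}x=c_{s+1}^{-1}c_sy.$$
Iterating, we find that $c_1,\dots,c_j$ all act as the same cycle on the finite transitive set $G_j/H$. So $K_j\le H$.

This means that $c_{j+1}$ normalizes the finite group $K_j$. By (F2), so does every $c_l$ with $l>j$. Hence $K_j$ is normal.

**Step 2: disjoint arcs.** For an arc $\alpha$ in the disc joining two punctures, let $\sigma_\alpha$ be its half twist. Let $N_\alpha$ be the normal closure of $\{y^{-1}\sigma_\alpha(y):y\in G\}$. Then $f(N_\alpha)=N_{f(\alpha)}$ for every braid $f$. For the standard arc $\alpha_i$, the group $N_i=N_{\alpha_i}$ is the normal closure of $\delta_i$. Thus $K=N_1\cdots N_{n-1}$.

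By Step 1, $N_1\le K_j$, so $\sigma_{n-1}$ fixes $N_1$ pointwise. The braid group is transitive on ordered pairs of disjoint arcs, where disjointness includes the endpoints. Hence, for disjoint $\alpha$ and $\beta$,
$$\sigma_\beta\text{ fixes }N_\alpha\text{ pointwise},\qquad\text{and}\qquad[N_\alpha,N_\beta]=1.\tag{5}$$
The second assertion follows from the first: applying $\sigma_\beta$ to $yxy^{-1}$, for $x\in N_\alpha$, shows that $y^{-1}\sigma_\beta(y)$ centralizes $N_\alpha$.

**Step 3: the braid group fixes $Z=[K,G']$ pointwise.** Let $E$ be the product of the $N_\beta$ over all arcs $\beta$ disjoint from $\alpha_2$. By (5), $[N_2,E]=1$.

Consider the two arcs from puncture $1$ to puncture $4$ that pass on either side of $\alpha_2$. Modulo $E$, they give the relations
$$c_1=c_4,\qquad c_1=(c_2c_3)c_4(c_2c_3)^{-1}.$$
So modulo $E$, the element $c_1=c_4=\dots=c_n$ commutes with $c_2c_3$. Hence $G/EN_1$ and $G/EN_3$ are abelian. It follows that
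$$[N_2,G']\le[N_2,N_1]\cap[N_2,N_3]\le N_1\cap N_2\cap N_3.$$

By (5), this intersection is fixed pointwise by $\sigma_1,\sigma_3,\dots,\sigma_{n-1}$ and by the half twists on the two arcs above. The latter are conjugate to $\sigma_2$ by elements of $\langle\sigma_1,\sigma_3\rangle$. So $\mathrm{Br}_n$ fixes $[N_2,G']$ pointwise. By transitivity on arcs, it fixes each $[N_i,G']$, and hence their product $Z$.

**Step 4: conclusion.** The group $K/G'$ is abelian and generated by the $\delta_i$, and $G'/Z$ is central in $K/Z$. By (5), $[K,K]$ is therefore generated by $Z$ and the elements $\omega_i=[\delta_i,\delta_{i+1}]$.

The element $\delta_i\delta_{i+1}\delta_{i+2}=c_i^{-1}c_{i+3}$ lies in $N_\beta$ for an arc $\beta$ disjoint from $\alpha_{i+1}$. So it commutes with $\delta_{i+1}$, which gives $\omega_i\equiv\omega_{i+1}\pmod Z$. As $n\ge5$,
$$[K,K]=Z\langle\omega_1\rangle=Z\langle\omega_3\rangle.$$
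Now $\omega_1\in N_1$ is fixed by $\sigma_3,\dots,\sigma_{n-1}$, and $\omega_3\in N_4$ is fixed by $\sigma_1$ and $\sigma_2$. Thus $\mathrm{Br}_n$ fixes $[K,K]$ pointwise.

Return to the original group $G$. The braid group surjects onto $\mathrm{Mod}^*$, and pushing the base point induces every inner automorphism of $G$. So $[K,K]$ is fixed by $\mathrm{Mod}^*$ and is central. ∎

## 7. Optimality of the quadratic thresholds

Let $\Sigma$ be closed. Then $\pi$ is generated by $r=2g+\max(n-1,0)$ elements. Let $Q$ be the largest quotient of $\pi$ in which all squares are central of order at most $2$. Its kernel is characteristic, so the associated regular cover has $i(p)=1$.

The subgroup of $Q$ generated by squares is elementary abelian. It is generated by the squares and pairwise commutators of the $r$ generators. Therefore
$$|Q|\le2^{\,r+r+\binom r2}=2^{r(r+3)/2}.$$

Every homomorphism from $\pi$ to the dihedral group $D_8$ of order $8$ factors through $Q$. Fix noncommuting elements $x,y\in D_8$. In the cases below, each $c_j$ is nontrivial in $Q$, so the branch set is exactly $B$. For $n\ge2$, this is seen in mod $2$ homology. For $n=1$, send $(a_1,b_1)$ to $(x,y)$ and the other handles to $1$.

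**Genus $g\ge2$.** Send $a_1\mapsto x$, $a_2\mapsto y$ and all other generators to $1$. This shows $[a_1,a_2]\ne1$ in $Q$, so $Q$ is not one of the quotients $\mathrm{Heis}(k,A)$. Together with Theorem C, this shows that the least degree of a regular cover with $i(p)=1$ outside the list is $2^{2g^2+O(g)}$, for fixed $n$. For $n=0$, it lies between $2^{2g^2-2g+2}$ and $2^{2g^2+3g}$.

**The sphere, $n\ge5$.** Here $\pi$ is free on $c_1,\dots,c_{n-1}$. Send $c_1\mapsto x$, $c_3\mapsto y$ and the other free generators to $1$. Then $[\delta_1,\delta_3]$ has nontrivial image, while $\sigma_2([\delta_1,\delta_3])$ has trivial image. So $Q$ fails the conclusion of Theorem D(2). The least degree of a regular cover with $i(p)=1$ that fails this conclusion therefore lies between $2^{(n-2)(n-3)/2}$ and $2^{(n-1)(n+2)/2}$.
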